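\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\setenumerate{leftmargin=*,label=\textup{(\arabic*)}}
\setitemize{leftmargin=*}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\aosp}{\widehat{\mathfrak{osp}}(1|2)}
\newcommand{\aslt}{\widehat{\mathfrak{sl}}(2)}
\newcommand{\vA}{\mathsf{A}}
\newcommand{\vB}{\mathsf{B}}
\newcommand{\vF}{\mathsf{F}}
\newcommand{\vL}{\mathsf{L}}
\newcommand{\vM}{\mathsf{M}}
\newcommand{\vU}{\mathsf{U}}
\newcommand{\vV}{\mathsf{V}}
\newcommand{\vW}{\mathsf{W}}
\newcommand{\kac}{\mathsf{K}_{u,v}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
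\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fN}{\overline{\mathcal{N}}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\wun}{\mathbf{1}}
\newcommand{\ev}{\overline{0}}
\newcommand{\od}{\overline{1}}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[]{Admissible level $\osp$ minimal models and their simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary $\ZZ_2$-graded simple modules over the minimal model $\osp$ vertex operator superalgebras, in the Neveu-Schwarz and Ramond sectors, with no weight or positive energy hypothesis. At non-integral level, each of them is the socle of a unique standard module. Standard modules are labelled by an integer, an entry of the Kac table and a simple $\cD$-module on one of the groups $(\CC[z]/z^{n+1})^\times$. We prove that every holonomic $\cD$-module labels a simple module, and that some non-holonomic ones do while others do not. The proofs combine localisation at the modes of a root field, Adamovi\'c's realisation of the minimal models and Bernstein's functional equation.
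\end{abstract}

\maketitle

\section{Introduction}

The minimal model $\osp$ vertex operator superalgebras are the simple affine vertex operator superalgebras of $\osp$ at the non-critical levels where the universal ones fail to be simple. Wood \cite{Woo} computed their Zhu algebras and deduced the classification of their simple relaxed highest weight modules. In this article we remove the relaxed highest weight hypothesis. Conformal weights need not be bounded below, and neither the Cartan subalgebra nor the Virasoro zero mode need have any eigenvectors.

Let $u\ge2$ and $v\ge1$ be integers with $u-v\in2\ZZ$ and $\gcd(u,\frac{u-v}{2})=1$, and let $\vB=\vB_{0|1}(u,v)$ be the minimal model at level $k=\frac{u-3v}{2v}$. For $v=1$ every simple module is on Wood's list (see Section \ref{sec:real}), so we assume that $v\ge2$. Our classification uses the following parameters.
\begin{itemize}
\item An integer $\ell$.
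\item An entry $(i,j)$ of the Kac table $\kac=\{1,\dots,u-1\}\times\{1,\dots,v-1\}$.
\item An integer $n\ge0$ and an isomorphism class of simple modules $\fN$ over the algebra $\cD_n$ of differential operators on the group $\TT_n=(\CC[z]/z^{n+1})^\times\cong\CC^\times\times\CC^n$. We require $\fN$ to be \emph{reduced}, meaning that either $n=0$ or $\fN$ is not pulled back from $\TT_{n-1}$.
\end{itemize}
From these we build an explicit \emph{standard module} $\cS^\ell_{i,j}(\fN)$ over $\vB$ (Definition \ref{def:standard}). It lies in the Neveu-Schwarz sector if $i+j+\ell$ is odd and in the Ramond sector otherwise. Our main result is the following.

\begin{thm*}
Let $v\ge2$.
\begin{enumerate}
\item A standard module has at most one simple submodule. Every $\ZZ_2$-graded simple $\vB$-module, in either sector, is isomorphic to the simple submodule of $\cS^\ell_{i,j}(\fN)$ for exactly one choice of the parameters.
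\item If $\fN$ is holonomic, then $\cS^\ell_{i,j}(\fN)$ has a simple submodule for all $\ell$ and $(i,j)$.
\item For all $\ell$ and $(i,j)$, there are non-holonomic $\fN$ for which $\cS^\ell_{i,j}(\fN)$ is simple, and there are non-holonomic $\fN$ for which it has no simple submodule.
\end{enumerate}
\end{thm*}

The modules of \cite{Woo} and their spectral flows are precisely those with $n=0$ and $\fN=t_0^\lambda\CC[t_0^{\pm1}]$, where $t_0$ is the coordinate on $\CC^\times$. They exhaust the simple weight modules that have a non-zero finite dimensional weight space (Corollary \ref{cor:weight}). We also list all simple modules containing a common eigenvector of the positive modes of the Cartan field (Corollary \ref{cor:whit}). These include the simple Whittaker modules, whose classification was suggested in \cite{Woo}. The $\cD$-modules cannot be eliminated from the general answer, because every simple $\cD_n$-module gives rise to its own simple $\vB$-module (Proposition \ref{prop:simple}).

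One would like parts (1) and (2) to give a bijection between all simple modules and all parameters. Part (3) shows that this is false. We do not have a description in terms of $\fN$ alone of the non-holonomic parameters that occur. For these, our only necessary and sufficient condition is the chain condition of Lemma \ref{lem:socle}.

Wood's classification was reproved in \cite{CKLR} by a coset construction, and the characters were obtained in \cite{KR1}. Gorelik and Serganova \cite{GS} extended its category $\mathscr{O}$ part to $\mathfrak{osp}(1|2n)$. For Lie algebras, simple relaxed highest weight modules are treated in every rank in \cite{KR2}, and the category of weight modules of admissible level $\slt$ is determined in \cite{ACK}. All of these concern weight modules. The work closest to ours is that of Adamovi\'c \cite{Ada} who, following Semikhatov \cite{Sem}, embedded the $\slt$ and $\osp$ minimal models into tensor products of rational and lattice type algebras. He used this to construct relaxed and Whittaker modules, completing the $\slt$ Whittaker classification of \cite{ALZ}. Adamovi\'c, Kawasetsu and Ridout \cite{AKR} showed that a similar embedding accounts for the simple weight modules of the Bershadsky-Polyakov algebras. Families of smooth non-weight modules over affine Lie algebras are constructed in \cite{FGXZ}. We know of no earlier classification without a weight or Whittaker hypothesis for any non-integral admissible level.

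Our strategy is modelled on Block's \cite{Blo}, in which simple $\slt$ modules appear as socles of localised modules; see \cite{BvO} for $\osp$. We invert the highest mode of the field $e(z)$ that is not locally nilpotent, and show that Adamovi\'c's larger algebra acts on the result. This uses Mathieu's device \cite{Mat} of interpolating polynomially in an exponent. (Other localisations of vertex algebra modules are studied in \cite{ADS}.) The harder step is to show that socles exist. A proper quotient of a standard module arises when zeros of $e(z)$ run into the origin, and we control this by a holonomic system on the configuration space of these zeros. The idea that the zeros of $e(z)$ carry Virasoro degrees of freedom comes from Ribault and Teschner \cite{RT}.

The article is organised as follows. Section \ref{sec:osp} recalls the algebras involved and defines the standard modules. Section \ref{sec:class} proves parts (1) and (2) of the theorem and their corollaries, assuming a vanishing result, Theorem \ref{thm:vanish}. Section \ref{sec:nonhol} proves part (3). The proof of Theorem \ref{thm:vanish} is postponed to Section \ref{sec:proof}.

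\section{The $\osp$ minimal models and their realisation}\label{sec:osp}

\subsection{The affine vertex operator superalgebra}

We use the conventions of \cite{Woo}. Thus $\osp$ has even basis vectors $e,h,f$, which form a standard $\slt$ triple, and odd basis vectors $x,y$ of $h$-weights $1,-1$, with $x^2=e$, $y^2=-f$ and $\{x,y\}=h$. At level $k$,
\begin{equation}
[h_m,e_n]=2e_{m+n},\qquad [h_m,h_n]=2km\delta_{m+n,0},\qquad [e_m,f_n]=h_{m+n}+km\delta_{m+n,0}.
\end{equation}
The odd modes have integer indices in the Neveu-Schwarz sector and half-odd indices in the Ramond sector. In either sector, $\vU$ denotes the level $k$ enveloping algebra of $\aosp$. The universal vertex operator superalgebra is denoted by $\vV_k$, and $\vB$ is its simple quotient.

Modules over vertex superalgebras are weak $\ZZ_2$-graded modules, possibly twisted by parity, and homomorphisms are even. So a $\vB$-module is a smooth $\ZZ_2$-graded $\vU$-module on which the fields of the maximal ideal of $\vV_k$ vanish. Parity reversal is denoted by $\Pi$. Twisting by the spectral flow $\sigma^{1/2}$, which sends $e_m\mapsto e_{m-1}$ and $h_m\mapsto h_m-k\delta_{m,0}$, exchanges the two sectors of $\vB$-modules.

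Put $u'=\frac{u+v}{2}$. Then $k+2=u'/v$ with $u'$ and $v$ coprime, so $k\notin\ZZ$ when $v\ge2$.

\begin{defn}
A module has \emph{order} $\ell\in\ZZ$ if $e_\ell$ acts bijectively and $e_m$ acts locally nilpotently for all $m>\ell$.
\end{defn}

On a module of order $\ell$ we can write
\begin{equation}\label{eq:rho}
e(z)=z^{-\ell-1}e_\ell\,(1+\rho(z)),\qquad \rho(z)=\sum_{m\ne\ell}e_me_\ell^{-1}z^{\ell-m}.
\end{equation}
The polar part of $\rho(z)$ is nilpotent on any given vector. The series expansions of $\log(1+\rho(z))$ and $(1+\rho(z))^s$ therefore define fields. Each of their modes acts on a given vector as a polynomial in $e_\ell^{-1}$, the $e_m$ and $s$, and the pole order on that vector is bounded independently of $s$.

\subsection{The half-lattice vertex algebra}

Let $c,d$ span a plane with bilinear form $(c,c)=(d,d)=0$, $(c,d)=2$. The \emph{half-lattice vertex algebra} $\vL$ \cite{BDT} is the extension of the associated Heisenberg vertex algebra by the vertex operators $\ee^{sc}$, $s\in\ZZ$. Allowing $s\in\frac12\ZZ$ gives $\vL^{1/2}=\vL\oplus\vL\ee^{c/2}$. Both algebras, and their modules, are taken to be purely even. In $\vL$ we set
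\begin{equation}
e=\ee^c,\qquad h=d+\tfrac k2c,\qquad \bar h=d-\tfrac k2c,\qquad
\Lambda=\tfrac12{:}c\,d{:}-\tfrac12\partial d+\tfrac k4\partial c.
\end{equation}
The vector $\Lambda$ is a conformal vector.

Consider an $\vL$-module of order $\ell$. From $\partial e(z)=c(z)e(z)$ and \eqref{eq:rho}, we see that $c_0=-\ell-1$ and that the $c_m$ with $m>0$ are locally nilpotent. Integrating the same equation gives
\begin{equation}\label{eq:vop}
Y(\ee^{sc},z)=E^sz^{sc_0}\Gamma(z)^s,\qquad \Gamma(z)=\exp\Bigl(-\sum_{m\ne0}\frac{c_m}{m}z^{-m}\Bigr),
\end{equation}
where $E$ is invertible, commutes with the $c_m$ and satisfies $[d_m,E]=2\delta_{m,0}E$. Conversely, take a smooth Heisenberg module with $c_0=-\ell-1$, locally nilpotent $c_m$ for $m>0$, and such an operator $E$. Then \eqref{eq:vop} defines an $\vL$-module of order $\ell$, by the usual verification for lattice vertex operators (compare \cite{BDT} and \cite[Sec.~4]{Ada}).

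For $s\in\CC$, let $E^s\cN$ be the twist of $\cN$ by $d_0\mapsto d_0+2s$. Formula \eqref{eq:vop} makes $\widetilde\cN=\cN\oplus E^{1/2}\cN$ a module over $\vL^{1/2}$, twisted by $\ee^{c/2}\mapsto-\ee^{c/2}$ when $\ell$ is even. The constant term $\Gamma_0$ of $\Gamma(z)$ is locally unipotent and $e_\ell=E\Gamma_0$. We may thus define $e_\ell^s=E^s\Gamma_0^s$ on $\widetilde\cN$ for $s\in\frac12\ZZ$.

We factorise $e(z)=z^{-\ell-1}p(z)t(z)$, where
\begin{equation}\label{eq:factor}
p(z)=\exp\Bigl(-\sum_{m\ge1}\frac{c_m}{m}z^{-m}\Bigr)=\sum_{a\ge0}p_az^{-a},\qquad
t(z)=E\exp\Bigl(\sum_{m\ge1}\frac{c_{-m}}{m}z^{m}\Bigr)=\sum_{a\ge0}t_az^{a}.
\end{equation}
The operators $E^{\pm1},h_0$ and $c_{-m},h_m$ ($m\ge1$) commute with the operators $c_m,\bar h_{-m}$ ($m\ge1$). Moreover, $[h_m,c_{-m}]=[c_m,\bar h_{-m}]=2m$ and $[h_m,t(z)]=2z^mt(z)$ for $m\ge0$. Hence $t_0^{\pm1},t_1,\dots,t_n$ and $h_0,\dots,h_n$ generate a copy of $\cD_n$, in which the $t_a$ are the coordinates on $\TT_n$ and the $h_m$ are invariant vector fields. Each $\cD_n$-module $\fN$ gives an $\vL$-module of order $\ell$,
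\begin{equation}\label{eq:N}
\cN=\fN\otimes\CC[c_{-m}:m>n]\otimes\CC[\bar h_{-m}:m\ge1],
\end{equation}
in which $\fN$ is the subspace annihilated by the $c_m$, $m\ge1$, and the $h_m$, $m>n$. On this subspace, $e_m=0$ for $m>\ell$ and $e_{\ell-a}=t_a$ for $0\le a\le n$.

\begin{lem}\label{lem:Lsimple}
For each $\ell$, \eqref{eq:N} is a bijection from the reduced simple $\cD_n$-modules, $n\ge0$, to the simple $\vL$-modules of order $\ell$, up to isomorphism. For $n\ge1$, a simple $\cD_n$-module is reduced if and only if $h_n$ acts injectively.
\end{lem}
\begin{proof}
If $[a,b]=1$ on a vector space on which $a$ is locally nilpotent, then the space is $\ker a\otimes\CC[b]$. The same holds for a family of mutually commuting pairs, provided that each vector is annihilated by almost all of the $a$. In a simple $\vL$-module, each $h_m$ with $m\ge1$ is injective or locally nilpotent, because $\ad h_m$ is locally nilpotent on the generators above. By smoothness there is a least $n\ge0$ such that $h_m$ is locally nilpotent for all $m>n$. The module then has the form \eqref{eq:N}, and its submodules correspond to those of $\fN$. Similarly, a simple $\fN$ is pulled back from $\TT_{n-1}$ exactly when $h_n$ has a kernel.
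\end{proof}

For $m\ge0$, substituting $d_b=h_b-\frac k2c_b$ and $d_{-b}=\bar h_{-b}+\frac k2c_{-b}$ into the modes of $\Lambda$ gives
\begin{equation}\label{eq:Lambda}
\Lambda_m=\frac12\sum_{b\ge0}c_{m-b}h_b+\frac12\sum_{b\ge1}\bar h_{-b}c_{m+b}+\frac{m+1}{2}h_m
-\frac k4\sum_{b=0}^mc_bc_{m-b}-\frac{k(m+1)}{2}c_m.
\end{equation}
In particular, $\Lambda_m$ annihilates $\fN$ for $m>n$, and $\Lambda_0$ acts on $\fN$ as $k/4$ if $\ell=n=0$.

\subsection{The realisation and the standard modules}\label{sec:real}

Let $\vM(a,b)$ denote the Virasoro minimal model. Let $\vW$ be the tensor product of the $N=1$ minimal model of central charge $\frac32-\frac{3(u-v)^2}{uv}$, with supercurrent $G$, and the free fermion algebra $\vF$, with generator $\psi$. Put
\begin{equation}
\vA=\vW\otimes\vL^{1/2},\qquad \vA^+=(\vW_{\ev}\otimes\vL)\oplus(\vW_{\od}\otimes\vL\ee^{c/2}).
\end{equation}

\begin{thm}[Adamovi\'c {\cite[Thm.~1.1 and Sec.~11]{Ada}}; see also {\cite[Sec.~2.2]{CKLR}}]\label{thm:ada}
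Let $v\ge2$. There is an embedding $\vB\hookrightarrow\vA^+$ which identifies $e$ and $h$ with the vectors of the same name in $\vL$ and under which
\begin{equation}\label{eq:xy}
x\in\CC^\times\psi\,\ee^{c/2},\qquad y\in\CC^\times G\,\ee^{-c/2}+\vF\otimes\vL^{1/2}.
\end{equation}
The conformal vector of $\vW$ is a sum $T+T'$ of commuting Virasoro vectors generating $\vM(u',v)$ and $\vM(u',u)$, respectively. The vectors $e,h,f$ lie in $\vM(u',v)\otimes\vL$. The Sugawara vectors of $\slt$ and $\osp$ are $L=T+\Lambda$ and $L^{\mathfrak{osp}}=T+T'+\Lambda$.
\end{thm}

The Virasoro minimal models and their tensor products are \emph{regular}: every weak module is a direct sum of simple highest weight modules, of which there are finitely many \cite{DLM}.

\begin{rmk}
For $v=1$, $\vB$ conformally contains the tensor product of an integrable level $\slt$ model and a Virasoro minimal model \cite{CKLR}. This product is regular \cite{DLM}, so every simple $\vB$-module is a relaxed highest weight module.
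\end{rmk}

\begin{prop}\label{prop:W}
Every $\vW$-module is a direct sum of simple modules. The simple modules may be labelled $\cY_{i,j}$, $(i,j)\in\kac$, so that $\cY_{i,j}$ is untwisted if and only if $i+j$ is even, and $\Pi\cY_{i,j}\cong\cY_{u-i,v-j}$. The even and odd parts of the space of ground states of $\cY_{i,j}$ have dimension at most $1$.
\end{prop}
\begin{proof}
By regularity of $\vM(u',v)\otimes\vM(u',u)$, conformal weights on a $\vW$-module are diagonalisable and bounded below. The subspace $\Omega$ annihilated by the positive modes of $\psi$ generates the module. As an $N=1$ module, $\Omega$ is a sum of cyclic submodules with finite dimensional weight spaces. By the main theorem of \cite{BMRW}, such modules are semisimple, and the simple ones are, up to parity, highest weight modules $\mathcal L_{i,j}$ labelled by $\kac$ modulo $(i,j)\sim(u-i,v-j)$. They are Ramond modules exactly when $i+j$ is odd. They are isomorphic to their parity reversals exactly when $i+j$ is odd and $(i,j)\ne(\frac u2,\frac v2)$.

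Our module is thus a sum of quotients of the tensor products of these with the fermionic Fock space of the same sector. If both factors are isomorphic to their parity reversals, then the product is $\cY\oplus\Pi\cY$, with $\cY$ simple and $\cY\not\cong\Pi\cY$. Otherwise it is simple, and it is isomorphic to its parity reversal only for the label $(\frac u2,\frac v2)$. That label is Ramond whenever it exists, since $u'$ is then odd. The count of modules and of ground states follows.
\end{proof}

\begin{defn}\label{def:standard}
For an $\vL$-module $\cN$ of order $\ell$, let
\begin{equation}
\cS_{i,j}(\cN)=\bigl((\cY_{i,j})_{\ev}\otimes\cN\bigr)\oplus\bigl((\cY_{i,j})_{\od}\otimes E^{1/2}\cN\bigr)\subset\cY_{i,j}\otimes\widetilde\cN.
\end{equation}
This is stable under $\vA^+$, so it is a $\vB$-module of order $\ell$. If $\cN$ is given by \eqref{eq:N}, then we write $\cS^\ell_{i,j}(\fN)$. This module is called \emph{standard} if $\fN$ is simple and reduced.
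\end{defn}

By \eqref{eq:xy}, $\cS^\ell_{i,j}(\fN)$ is a Neveu-Schwarz module if and only if $i+j+\ell$ is odd. Spectral flow is implemented by Li's operator for $h$ \cite{Li}, which only involves the factor $\vL^{1/2}$, where it shifts $c_0$ and $h_0$. Hence
\begin{equation}\label{eq:flow}
\sigma^{1/2}\text{ twists }\cS^\ell_{i,j}(\fN)\text{ into }\cS^{\ell+1}_{i,j}(t_0^{-k/2}\fN),\qquad
\Pi\cS^\ell_{i,j}(\fN)\cong\cS^\ell_{u-i,v-j}(t_0^{1/2}\fN).
\end{equation}

\section{Localisation and module classification}\label{sec:class}

\subsection{Modules of order $\ell$}

The derivation $\ad e_\ell$ of $\vU$ is locally nilpotent and
\begin{equation}\label{eq:ore}
A\,e_\ell^s=\sum_{r\ge0}\binom sr e_\ell^{s-r}(-\ad e_\ell)^r(A),\qquad A\in\vU.
\end{equation}
The powers of $e_\ell$ therefore form an Ore set. If $\cM$ is smooth, then so is $\cM[e_\ell^{-1}]$, and the vectors on which $e_\ell$ is nilpotent form the kernel of $\cM\to\cM[e_\ell^{-1}]$.

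\begin{lem}\label{lem:poly}
Let $\cX$ be a Neveu-Schwarz $\vV_k$-module of order $\ell$. For $b\in\vV_k$ and $w\in\cX$, there are $a_0\in\ZZ$ and polynomials $w_a\in\cX[s,s']$ such that, for all integers $s\ge0$ and $s'$,
\begin{equation}\label{eq:poly}
Y(e_{-1}^sb,z)\,e_\ell^{s'}w=z^{-s(\ell+1)}\sum_{a\ge a_0}e_\ell^{s+s'}w_a(s,s')\,z^a.
\end{equation}
\end{lem}
\begin{proof}
For $b=\wun$ the field is $e(z)^s$, and the claim follows from \eqref{eq:rho}. Suppose that it holds for $b$ and all $w$, and let $J_m$ be a current mode. Commuting $e_{-1}^s$ past $J_m$ expresses $e_{-1}^sJ_mb$ as a combination, with coefficients polynomial in $s$, of vectors $e_{-1}^{s-r}b$ and $J'_{m'}e_{-1}^{s-r}b$ with $r\le2$. For the latter we use
\begin{equation}
Y(J'_{m'}b',z)=\sum_{q\ge0}\binom{m'}{q}\Bigl((-z)^qJ'_{m'-q}Y(b',z)\mp(-z)^{m'-q}Y(b',z)J'_q\Bigr).
\end{equation}
In the first terms, only finitely many $q$ contribute to each power of $z$, uniformly in $s$ and $s'$. In the second, \eqref{eq:ore} shows that $J'_qe_\ell^{s'}w=0$ for large $q$, uniformly in $s'$. By \eqref{eq:ore} again, current modes preserve the form \eqref{eq:poly}.
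\end{proof}

\begin{lem}\label{lem:top}
Let $\cM\ne0$ be a $\vB$-module on which $e_m$ is locally nilpotent for all large $m$. Then there is a largest $\ell$ for which $e_\ell$ is not locally nilpotent, and $\cM[e_\ell^{-1}]$ is a non-zero $\vB$-module of order $\ell$.
\end{lem}
\begin{proof}
Suppose that all the $e_m$ are locally nilpotent. Replacing $\cM$ by a cyclic submodule, we may assume that $f_m$ is locally nilpotent for all $m\ge m_0$. Choose $w\ne0$ annihilated by $e_{-m_0}$ and $e_{-m_0-1}$. For $m=m_0,m_0+1$ and large $q$,
\begin{equation}
0=e_{-m}^qf_m^qw=q!\prod_{a=0}^{q-1}(h_0-mk-a)\,w.
\end{equation}
These two polynomials in $h_0$ must share a root, which contradicts $k\notin\ZZ$. So $\ell$ exists.

By spectral flow, we may assume that $\cM$ is a Neveu-Schwarz module. Apply Lemma \ref{lem:poly} to $\cM[e_\ell^{-1}]$, with $b$ in the maximal ideal of $\vV_k$ and $w$ in the image of $\cM$. The polynomials $w_a(0,s')$ vanish for $s'\ge0$, hence for all $s'$. Thus $b$ acts as zero.
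\end{proof}

\begin{lem}\label{lem:Aloc}
We have $\vA^+=\bigcup_{s\ge0}e_{-1}^{-s}\vB$ and $\vA=\vA^+\oplus e_{-1}^{1/2}\vA^+$.
\end{lem}
\begin{proof}
The $\vB$-module $\vA^+$ has order $-1$. The union is stable under $\vU$ and $e_{-1}^{-1}$, hence under the modes of $Y(\ee^{-c},z)=e(z)^{-1}$. It therefore contains the subalgebra $\vA'$ generated by $\vB$ and $\ee^{-c}$. This subalgebra contains $c={:}\ee^{-c}\partial e{:}$ and $h$, so it contains $\vL$. As $\vL$ and $\vL\ee^{c/2}$ are simple $\vL$-modules, $\vA'=(\vW'_{\ev}\otimes\vL)\oplus(\vW'_{\od}\otimes\vL\ee^{c/2})$ for a subalgebra $\vW'\subset\vW$. By \eqref{eq:xy}, $\vW'$ contains $\psi$ and then $G$. Thus $\vA'=\vA^+$. The second claim follows from $e_{-1}^{1/2}=E^{1/2}\Gamma_0^{1/2}$.
\end{proof}

\begin{prop}\label{prop:equiv}
The functor $(\cN_{i,j})\mapsto\bigoplus_{(i,j)}\cS_{i,j}(\cN_{i,j})$ is an equivalence from $\kac$-indexed families of $\vL$-modules of order $\ell$ to the $\vB$-modules of order $\ell$ (the direct sum of the two sectors).
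\end{prop}
\begin{proof}
By \eqref{eq:flow}, it suffices to treat Neveu-Schwarz $\vB$-modules. We first observe that in each Neveu-Schwarz module $\cY_{i,j}\otimes\widetilde\cN$, and in particular in $\vA$ itself, \eqref{eq:poly} holds for all $s,s'\in\frac12\ZZ$. Indeed, $\Gamma_0^s$ acts polynomially in $s$ on each vector. Since $(c,c)=0$, multiplying a state by $E^s$ just inserts $E^sz^{sc_0}\Gamma(z)^s$ into its normally ordered field. Finally, moving $E^{s'}$ to the left only shifts $d_0$.

Let $\cX$ be a Neveu-Schwarz $\vB$-module of order $\ell$. Put $\widetilde\cX=\cX\oplus e_\ell^{1/2}\cX$, the second summand being a formal copy of the superspace $\cX$. By Lemma \ref{lem:Aloc}, $\vA$ is spanned by the $e_{-1}^sb$ with $s\in\frac12\ZZ$ and $b\in\vB$. We \emph{define} their fields on $\widetilde\cX$ by \eqref{eq:poly}, for all $s,s'\in\frac12\ZZ$. The only ambiguities in writing the vectors are $e_{-1}^sb=e_{-1}^{s-1}(e_{-1}b)$ and $e_\ell^{s'}w=e_\ell^{s'-1}(e_\ell w)$. The corresponding identities between polynomials hold at all large integers, so the definition is consistent.

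To check the twisted Borcherds identity, let $a=e_{-1}^sb$ and $a'=e_{-1}^{s'}b'$. Let $m=s(\ell+1)+m_1$ and $m'=s'(\ell+1)+m_2$, with $m_1,m_2,r\in\ZZ$ fixed. Apply both sides of
\begin{equation}
\sum_{q\ge0}\binom mq(a_{(r+q)}a')_{(m+m'-q)}
=\sum_{q\ge0}(-1)^q\binom rq\bigl(a_{(m+r-q)}a'_{(m'+q)}\mp(-1)^ra'_{(m'+r-q)}a_{(m+q)}\bigr)
\end{equation}
to $e_\ell^{s''}w$. By \eqref{eq:poly} for $\cX$ and for $\vA$, the sums are finite uniformly in $s,s',s''$, and each side is $e_\ell^{s+s'+s''}$ times a polynomial in $s,s',s''$. The two polynomials agree at all large integers, because $\cX$ is a $\vB$-module. So they agree identically. Hence $\widetilde\cX$ is an $\vA$-module, twisted for even $\ell$ by the involution that fixes $\vA^+$.

The summands of $\widetilde\cX$ are preserved by $\vA^+$ and exchanged by $\vW_{\od}$ and $E^{1/2}$. So $\cZ=\cX_{\ev}\oplus e_\ell^{1/2}\cX_{\od}$ is a $\vW\otimes\vL$-module and $\cX=\cZ_{\ev}\oplus E^{1/2}\cZ_{\od}$. By Proposition \ref{prop:W}, $\cZ\cong\bigoplus\cY_{i,j}\otimes\cN_{i,j}$, where the multiplicity spaces are $\vL$-modules of order $\ell$. This gives $\cX\cong\bigoplus\cS_{i,j}(\cN_{i,j})$.

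The polynomials in \eqref{eq:poly} are determined by the action of $\vB$, so $\cX\mapsto\cZ$ is a functor. By our first observation, it takes $\cS_{i,j}(\cN)$ to $\cY_{i,j}\otimes\cN$. Taking multiplicity spaces thus gives a quasi-inverse.
\end{proof}

\subsection{The classification}

\begin{lem}\label{lem:socle}
Let $\cS$ be a standard module of order $\ell$ and let $w\in\cS$ be non-zero and of definite parity. Then $e_\ell$ is locally nilpotent on every proper quotient of $\cS$, and $\cS$ has at most one simple submodule. It has one if and only if the chain $\vU w\supset\vU e_\ell w\supset\vU e_\ell^2w\supset\cdots$ stabilises, in which case the limit is that submodule.
\end{lem}
\begin{proof}
If $\cM\subset\cS$ is a non-zero submodule, then $\cM[e_\ell^{-1}]$ is a non-zero submodule of order $\ell$. It equals $\cS$, by Lemma \ref{lem:Lsimple} and Proposition \ref{prop:equiv}. Thus $e_\ell$ is locally nilpotent on $\cS/\cM$, and $\cM$ contains $\vU e_\ell^sw\ne0$ for all large $s$. All the claims follow.
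\end{proof}

The existence of simple submodules rests on the next result, which is proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:vanish}
Let $\cV$ and $\cV'$ be simple $\vM(u',v)$-modules and let $\ell'<\ell$. Let $\cN$ be the $\vL$-module of order $\ell$ attached to a simple holonomic $\cD_n$-module $\fN$. Then, for all $s\in\CC$ outside a countable set,
\begin{equation}
\operatorname{Hom}_{\aslt}(\cV\otimes E^s\cN,\ \cV'\otimes\cN')=0\qquad\text{for every $\vL$-module $\cN'$ of order $\ell'$.}
\end{equation}
\end{thm}

\begin{thm}\label{thm:main}
Let $v\ge2$.
\begin{enumerate}
\item Every simple $\vB$-module embeds in $\cS^\ell_{i,j}(\fN)$ for exactly one choice of $\ell$, $(i,j)$ and reduced simple $\fN$.
\item If $\fN$ is holonomic, then the standard module $\cS^\ell_{i,j}(\fN)$ has a simple submodule. Moreover, $\cS^\ell_{i,j}(t_0^s\fN)$ is simple for all $s\in\CC$ outside a countable set.
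\end{enumerate}
\end{thm}
\begin{proof}
(1) On a simple module $\cM$, each $e_m$ is injective or locally nilpotent, and smoothness forces the latter for large $m$. Lemma \ref{lem:top} gives $\ell$ and an embedding $\cM\subset\cX=\cM[e_\ell^{-1}]$. Every non-zero submodule of $\cX$ contains $\cM$, so $\cX$ has no non-zero proper submodule of order $\ell$. By Proposition \ref{prop:equiv} and Lemma \ref{lem:Lsimple}, $\cX$ is standard. Conversely, if $\cM$ embeds in a standard module, then the order of that module is the largest $\ell$ for which $e_\ell$ is injective on $\cM$, and the module is $\cM[e_\ell^{-1}]$. The same two results show that it determines $(i,j)$ and $\fN$.

(2) Put $\cS_s=\cS_{i,j}(E^s\cN)$. Suppose that $\cS_s$ has a non-zero proper quotient. By Lemmas \ref{lem:socle} and \ref{lem:top}, it has a non-zero homomorphism to a $\vB$-module of some order $\ell'<\ell$. By Proposition \ref{prop:equiv} and the regularity of $\vM(u',v)$, the target is, over $\aslt$, a direct sum of modules $\cV'\otimes\cN'$ with $\cN'$ of order $\ell'$. Likewise, $\cS_s$ is a direct sum of modules $\cV\otimes E^s\cN$ and $\cV\otimes E^{s+1/2}\cN$. There are countably many triples $(\cV,\cV',\ell')$, so Theorem \ref{thm:vanish} confines $s$ to a countable set.

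It remains to pass to $s=0$. Choose $w\ne0$ in $\cS_0$, of definite parity and annihilated by the $c_m$ with $m\ge1$, so that $e_\ell^sw=E^sw$ for $s\in\ZZ$. For uncountably many $s$, simplicity of $\cS_s$ gives $E^sw\in\vU E^{s+1}w$. As $\vU$ has countable dimension, there are $A_1,\dots,A_q\in\vU$ such that $w$ lies in the span of the vectors
\begin{equation}
w_a(s)=E^{-s}A_aE^{s+1}w\in\cS_0,\qquad 1\le a\le q,
\end{equation}
for infinitely many $s$. These vectors are polynomial in $s$, since twisting only shifts $d_0$. The ranks of the families $\{w_a(s)\}$ and $\{w_a(s)\}\cup\{w\}$ are constant outside a finite set of $s$, so they agree outside a finite set. Hence $e_\ell^sw\in\vU e_\ell^{s+1}w$ for all large integers $s$, and Lemma \ref{lem:socle} applies.
\end{proof}

Every simple $\cD_0$-module is holonomic, and these modules are classified in \cite{Blo}. For a sequence $\chi=(\chi_1,\chi_2,\dots)$ with finitely many non-zero terms, let $n$ be the index of the last of them, with $n=0$ if $\chi=0$. For a simple $\cD_0$-module $\fN_0$, define the reduced simple holonomic $\cD_n$-module
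\begin{equation}
\fN_0^\chi=\fN_0\otimes\CC[c_{-1},\dots,c_{-n}]\exp\Bigl(\sum_{m=1}^n\frac{\chi_mc_{-m}}{2m}\Bigr).
\end{equation}

\begin{cor}\label{cor:whit}
The simple $\vB$-modules containing a common eigenvector of the $h_m$, $m\ge1$, are in bijection with the quadruples $(\ell,(i,j),\chi,\fN_0)$. The module attached to a quadruple is the socle of $\cS^\ell_{i,j}(\fN_0^\chi)$, and the eigenvalues are the $\chi_m$.
\end{cor}
\begin{proof}
The $h_m$ with $m\ge1$ act on a standard module through $\cN$. If they have a common eigenvector, with eigenvalues $\chi_m$, then each $h_m-\chi_m$ is locally nilpotent on the simple module $\cN$. The argument of Lemma \ref{lem:Lsimple} then gives $\fN\cong\fN_0^\chi$. Conversely, $\cS^\ell_{i,j}(\fN_0^\chi)$ has a simple socle, by Theorem \ref{thm:main}. It also has a common eigenvector $w$ annihilated by the $c_m$, $m\ge1$. For large $s$, the eigenvector $e_\ell^sw=E^sw$ lies in the socle.
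\end{proof}

We shall see in Proposition \ref{prop:simple} that $\cS^\ell_{i,j}(\fN_0^\chi)$ is itself simple whenever $\chi\ne0$.

\begin{cor}\label{cor:weight}
The following are equivalent for a simple $\vB$-module $\cM$.
\begin{enumerate}
\item $h_0$ and $L_0^{\mathfrak{osp}}$ are diagonalisable and some non-zero joint eigenspace is finite dimensional.
\item The parameters of $\cM$ have $n=0$ and $\fN\cong t_0^\lambda\CC[t_0^{\pm1}]$ for some $\lambda\in\CC$.
\item $\cM$ is a spectral flow of a simple relaxed highest weight module.
\end{enumerate}
\end{cor}
\begin{proof}
Assume (1) and let $w\ne0$ lie in that eigenspace. If $n\ge1$, then $h_n$ is injective. The vectors $h_{-qn}h_n^qw$ lie in the same eigenspace, and $h_{q'n}h_{-qn}h_n^qw=2kqn\,\delta_{q,q'}h_n^qw$ for large $q'$. Infinitely many of them are therefore linearly independent, a contradiction. So $n=0$. As $h_0=2t_0\partial_{t_0}$ has an eigenvector in $\fN$, (2) follows.

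Given (2), we use \eqref{eq:flow} to arrange that $\ell=0$. By \eqref{eq:Lambda}, the standard module is then a weight module whose conformal weights are bounded below, which gives (3). Finally, simple relaxed highest weight modules have finite dimensional weight spaces \cite{Woo}, and spectral flow permutes weight spaces. So (3) implies (1).
\end{proof}

\section{Non-holonomic parameters}\label{sec:nonhol}

The two propositions of this section prove part (3) of the main theorem. Note that $\cD_n$ is the tensor product of $\cD_{n-1}$ and the Weyl algebra generated by $c_{-n}$ and $h_n$.

\begin{prop}\label{prop:simple}
Let $n\ge1$ and $\chi\in\CC^\times$, and let $\fN'$ be any simple $\cD_{n-1}$-module. Put $\fN=\fN'\otimes\CC[c_{-n}]\exp(\chi c_{-n}/2n)$. Then $\cS^\ell_{i,j}(\fN)$ is simple for all $\ell$ and $(i,j)$.
\end{prop}
\begin{proof}
The module $\fN$ is simple and reduced. By \eqref{eq:flow}, we may assume that $\ell=0$ and that $\cY_{i,j}$ has an even ground state $\eta$. Let $w=\eta\otimes\nu$, where $0\ne\nu\in\fN$ and $h_n\nu=\chi\nu$. Then $e_mw=0$ for $m>0$, while $h_mw=L_mw=0$ for $m>n$. The $\slt$ Sugawara formula thus gives
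\begin{equation}
0=(k+2)L_mw=\frac14\sum_{a\in\ZZ}h_ah_{m-a}w+\sum_{a\ge0}e_{-a}f_{m+a}w,\qquad m>n.
\end{equation}
By descending induction, $f_mw=0$ for $m>2n$. Taking $m=2n$ then gives $f_{2n}w=-\frac14\chi^2e_0^{-1}w$. The same applies to every $e_0^sw$, so $\vU e_0^sw$ is independent of $s\in\ZZ$. It is therefore the socle, and it is stable under $e_0^{-1}$. By Lemma \ref{lem:socle}, it is the whole module.
\end{proof}

In this proposition, $\fN$ is holonomic only if $\fN'$ is. We now construct a non-holonomic simple module from a simple derivation, a method due to Coutinho \cite{Cou}. Write $\vartheta=t_0\partial_{t_0}$ and
\begin{equation}
\Theta=\partial_{t_1}+t_1\vartheta+t_0\in\cD_1.
\end{equation}

\begin{lem}\label{lem:theta}
The module $\cD_1/\cD_1\Theta$ is simple, reduced and not holonomic.
\end{lem}
\begin{proof}
Let $R=\CC[t_0^{\pm1},t_1]$ and $\delta=\partial_{t_1}+t_1\vartheta$. We claim that a non-zero $\delta$-stable ideal of $R$ contains $1$. Take a non-zero element $\sum_ar_a(t_1)t_0^a$ of it with as few terms as possible, normalised so that $r_0\ne0$. The derivation $\delta$ sends $r_a$ to $r_a'+at_1r_a$. A power of $\delta$ therefore kills the term with $a=0$ and no other. By minimality the element is $r_0(t_1)$, and differentiating it gives a non-zero constant.

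Let $R\langle\vartheta\rangle$ be the subalgebra generated by $R$ and $\vartheta$, so that $\cD_1=R\langle\vartheta\rangle\oplus\cD_1\Theta$. A left ideal properly containing $\cD_1\Theta$ meets $R\langle\vartheta\rangle$ in a non-zero left ideal $I$ that is stable under $\ad\Theta$. Let $q$ be the least $\vartheta$-degree of a non-zero element of $I$. The coefficients of $\vartheta^q$ in the elements of degree at most $q$ form a non-zero $\delta$-stable ideal of $R$. So $I$ contains an element $\vartheta^q+r\vartheta^{q-1}+\cdots$. Its commutator with $\Theta$ has lower degree and so vanishes. Since $[\Theta,\vartheta]=-t_0$, we get $\delta(r)=qt_0$. The coefficient $r_1(t_1)$ of $t_0$ in $r$ then satisfies $r_1'+t_1r_1=q$, which has no polynomial solution unless $q=0$. Hence $1\in I$ and the module is simple.

Its characteristic variety is a hypersurface in the $4$-dimensional space $T^*\TT_1$, so it is not holonomic. In particular, it is not pulled back from $\TT_0$.
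\end{proof}

\begin{prop}\label{prop:nosocle}
For all $\ell$ and $(i,j)$, there is a twist $\fN$ of $\cD_1/\cD_1\Theta$ by a power of $t_0$ such that $\cS^\ell_{i,j}(\fN)$ has no simple submodule.
\end{prop}
\begin{proof}
By \eqref{eq:flow}, it suffices to take $\ell=0$ and $\fN=\cD_1/\cD_1\Theta$, assuming that $\cY_{i,j}$ has an even ground state $\eta$.

Consider the weight module $\mathcal E_\lambda=\cS^0_{i,j}(t_0^\lambda\CC[t_0^{\pm1}])$ and its relaxed highest weight vector $w_\lambda=\eta\otimes t_0^\lambda$, of $h_0$-weight $2\lambda$. It is an eigenvector of $L_0$ and $L_0^{\mathfrak{osp}}$, with eigenvalues independent of $\lambda$. On relaxed highest weight vectors, $2(k+2)L_0$ acts as the Casimir $Q=\frac12h_0^2-h_0+2e_0f_0$. In the Neveu-Schwarz sector, $(2k+3)L_0^{\mathfrak{osp}}$ acts as $Q-x_0y_0+\frac12h_0$. We can therefore choose $\lambda$ so that $e_0f_0w_\lambda=0$ in the Ramond sector, or $x_0y_0w_\lambda=0$ in the Neveu-Schwarz sector. Since $e_0$ is injective, $w_\lambda$ is then annihilated by all the lowering zero modes. By the Poincar\'e-Birkhoff-Witt theorem,
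\begin{equation}\label{eq:notin}
e_0^{-1}w_\lambda\notin\vU w_\lambda.
\end{equation}

Let $w=\eta\otimes1\in\cS^0_{i,j}(\fN)$, and suppose that $e_0^sw=Ae_0^{s+1}w$ for some $s\in\ZZ$ and $A\in\vU$. Solving recursively in powers of $t_1$, we find a solution of $\Theta\Phi=0$ of the form
\begin{equation}
\Phi=t_0^{\lambda-s-1}\Bigl(1+\sum_{a\ge1}\Phi_a(t_0)\,t_1^a\Bigr),\qquad\Phi_a\in\CC[t_0].
\end{equation}
It defines a homomorphism from $\fN$ to $\overline{\mathcal F}=t_0^\lambda\CC[t_0^{\pm1}][[t_1]]$. In $\cS^0_{i,j}(\overline{\mathcal F})$, we thus have
\begin{equation}
\eta\otimes t_0^s\Phi=A\,(\eta\otimes t_0^{s+1}\Phi).
\end{equation}
Now, $\mathcal E_\lambda=\cS^0_{i,j}(t_0^\lambda\CC[t_0^{\pm1},t_1])$ and $t_1$ has conformal weight $1$. So $\cS^0_{i,j}(\overline{\mathcal F})$ embeds, as a $\vU$-module, in the direct product of the conformal weight spaces of $\mathcal E_\lambda$. Every component of $\eta\otimes t_0^{s+1}\Phi$ lies in $\CC[e_0,e_{-1}]w_\lambda$. Hence every component of the right-hand side lies in $\vU w_\lambda$. But the lowest component of the left-hand side is $e_0^{-1}w_\lambda$, contradicting \eqref{eq:notin}. The chain of Lemma \ref{lem:socle} therefore never stabilises.
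\end{proof}

\section{The proof of Theorem \ref{thm:vanish}}\label{sec:proof}

Fix $n$, $\ell$ and $r=\ell-\ell'\ge1$. We shall turn an $\aslt$ homomorphism into a homomorphism of $\cD$-modules on a finite dimensional variety, with holonomic source.

\subsection{Differential operators on the zeros of $e(z)$}

Identify $\CC^r$ with the space of monic polynomials
\begin{equation}
P(z)=z^r+p_1z^{r-1}+\dots+p_r=\prod_{a=1}^r(z-\zeta_a).
\end{equation}
For $m\ge0$, let $\xi_m=\sum_a\zeta_a^{m+1}\partial_{\zeta_a}$, a polynomial vector field on $\CC^r$. Let $\cD$ be the algebra of differential operators on $\CC^r\times\TT_n$. Let $\tau_a$, $0\le a\le n$, be the coefficient of $z^a$ in $P(z)t(z)$, and put $g=\tau_0=p_rt_0$. For an $\vL$-module $\cN'$ of order $\ell'$, define
\begin{equation}
\cN'_{n,r}=\{w\in\cN':\ e_mw=0\text{ for }m>\ell,\ \ h_mw=0\text{ for }m>n\}.
\end{equation}

\begin{lem}\label{lem:Dmod}
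The space $\cN'_{n,r}$ is a $\cD$-module on which $e_{\ell-a}$ acts as $\tau_a$ and $h_b$ acts as the corresponding invariant vector field on $\TT_n$, for $0\le a,b\le n$. For $m\ge0$, $\Lambda_m$ acts on it as a first order operator $\Lambda_m^{(r)}\in\cD$ that does not depend on $\cN'$. For functions $\phi$ on $\CC^r$, we have $[\Lambda_m^{(r)},\phi]=-\xi_m(\phi)$.
\end{lem}
\begin{proof}
By \eqref{eq:factor}, $z^{\ell+1}e(z)=z^rp(z)t(z)$ on $\cN'$. As $t(z)$ is an invertible power series, the first condition defining $\cN'_{n,r}$ says that $p_aw=0$ for $a>r$. We have $\cN'=\cN''\otimes\CC[\bar h_{-m}:m\ge1]$, where $\cN''$ is the common kernel of the $c_m$, $m\ge1$. Therefore
\begin{equation}
\cN'_{n,r}=\fN'\otimes\mathcal I_r,
\end{equation}
where $\fN'\subset\cN''$ is the $\cD_n$-module annihilated by the $h_m$, $m>n$, and $\mathcal I_r\subset\CC[\bar h_{-m}]$ is the subspace annihilated by the $p_a$, $a>r$.

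Regard $\CC[c_1,c_2,\dots]=\CC[p_1,p_2,\dots]$ as the ring of symmetric functions in variables $\zeta_a$, with the $c_b$ as power sums. Then $\CC[\bar h_{-m}]$ is its graded dual, with $c_b$ acting as the transpose of multiplication and $\bar h_{-b}$ as the transpose of $2b\,\partial/\partial c_b$. Thus $\mathcal I_r$ is the graded dual of $\CC[p_1,\dots,p_r]$. It is a left module over the differential operators on $\CC^r$, each operator acting by the transpose of its formal adjoint. This defines the action of $\cD$, and the claims about $e_{\ell-a}$ and $h_b$ follow.

Now consider \eqref{eq:Lambda}. The term $\frac12\sum_{b\ge1}\bar h_{-b}c_{m+b}$ is the transpose of the derivation $\sum_bb\,c_{m+b}\,\partial/\partial c_b$. This derivation descends to $\xi_m$ on symmetric polynomials in $r$ variables, so the term acts as $-\xi_m-\operatorname{div}\xi_m$. The remaining terms act as a function plus a combination of $h_0,\dots,h_n$ whose coefficients are functions on $\CC^r\times\TT_n$.
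\end{proof}

The lemma also holds for $r=0$, where it gives operators $\Lambda_m^{(0)}\in\cD_n$ describing the action of $\Lambda_m$ on $\fN\subset\cN$. Since $T$ commutes with $\vL$, the $\Lambda_m$ have the same commutators with $e_a$ and $h_b$ as the Sugawara modes do. The algebra $\cD$ is simple, so relations that hold on a non-zero module hold in $\cD$. For $r=0$ as well as $r\ge1$, we obtain
\begin{equation}\label{eq:comm}
[h_b,\tau_a]=2\tau_{a-b},\qquad[\Lambda_m^{(r)},\tau_a]=(a-\ell)\tau_{a-m},\qquad[\Lambda_m^{(r)},h_b]=-bh_{b+m},
\end{equation}
where $\tau_a=0$ for $a<0$ and $h_b=0$ for $b>n$.

Let $\cP\subset\CC^r$ be the open set $p_r\ne0$. The map $(P,t)\mapsto(P,Pt\bmod z^{n+1})$ is an automorphism of $\cP\times\TT_n$. It gives
\begin{equation}\label{eq:split}
\cD[g^{-1}]=\cD(\cP)\otimes\iota(\cD_n),\qquad\iota(t_a)=\tau_a,\quad\iota(h_b)=h_b.
\end{equation}
By \eqref{eq:comm}, $K_m=\Lambda_m^{(r)}-\iota(\Lambda_m^{(0)})$ commutes with $\iota(\cD_n)$. So it lies in $\cD(\cP)$, where it is a first order operator with symbol $-\xi_m$.

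\subsection{A holonomic system}

Let $\eta$ be the highest weight vector of $\cV$ and let $\Delta$ be its conformal weight. Let $\cV'^*$ be the graded dual of $\cV'$, a right Virasoro module, and let $\alpha_0\in\cV'^*$ be dual to the highest weight vector. Define $\cK$ to be the $\cD(\cP)$-module generated by symbols $[\alpha]$, linear in $\alpha\in\cV'^*$, subject to
\begin{equation}\label{eq:K}
K_m[\alpha]+[\alpha T_m]=\Delta\delta_{m,0}[\alpha],\qquad m\ge0.
\end{equation}

\begin{lem}\label{lem:holonomic}
The module $\cK$ is generated by $[\alpha_0]$ and is holonomic.
\end{lem}
\begin{proof}
As $\cV'$ is simple, $\cV'^*$ is spanned by the $\alpha_0T_{m_1}\cdots T_{m_q}$ with all $m_a\ge1$. By \eqref{eq:K},
\begin{equation}\label{eq:words}
[\alpha_0T_{m_1}\cdots T_{m_q}]=(-1)^qK_{m_q}\cdots K_{m_1}[\alpha_0],
\end{equation}
so $[\alpha_0]$ generates.

Filter $\cV'$ by the number of negative modes applied to its highest weight vector. The associated graded space is a quotient $R$ of the polynomial ring in the symbols $\theta_m$ of the $T_{-m}$, $m\ge1$. In $\vM(u',v)$ there is a relation expressing $T_{-2}^q\wun$, where $2q=(u'-1)(v-1)$, in terms of monomials with fewer factors; this is the $C_2$-cofiniteness of the minimal models \cite[Sec.~12]{DLM2}. Applying the corresponding field to the highest weight vector gives $(\sum_{m\ge1}\theta_mz^{m-2})^q=0$ in $R((z))$. So each $\theta_m$ lies in every prime ideal of $R$ and is nilpotent.

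The invariant form identifies $\cV'$ with $\cV'^*$. Hence, for each $m\ge1$, some $\alpha_0T_m^{q'}$ is a combination of monomials with fewer than $q'$ factors. By \eqref{eq:words}, $[\alpha_0]$ is annihilated by an operator with principal symbol $\xi_m^{q'}$. The characteristic variety of $\cK$ therefore lies in the common zero set of the $\xi_m$, $m\ge1$, in $T^*\cP$.

Stratify $\cP$ by the multiplicities of the roots of $P$. The $\xi_m$ are tangent to the strata. They span the tangent spaces, by the Vandermonde determinant, because the roots are non-zero. Their common zero set is thus the union of the conormal bundles of finitely many strata, and has dimension $r$.
\end{proof}

\subsection{The vanishing of homomorphisms}

Let $\cM$ be the $\cD$-module generated by symbols $[\alpha,\nu]$, bilinear in $\alpha\in\cV'^*$ and $\nu\in\fN$, subject to the following relations, for $0\le a,b\le n$ and $m\ge0$:
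\begin{equation}\label{eq:M}
\begin{gathered}
\tau_a[\alpha,\nu]=[\alpha,t_a\nu],\qquad h_b[\alpha,\nu]=[\alpha,h_b\nu],\\
\Lambda_m^{(r)}[\alpha,\nu]+[\alpha T_m,\nu]=[\alpha,\Lambda_m^{(0)}\nu]+\Delta\delta_{m,0}[\alpha,\nu].
\end{gathered}
\end{equation}

\begin{lem}\label{lem:M}
The function $g$ acts bijectively on $\cM$, and $\cM\cong\cK\otimes\fN$ with respect to \eqref{eq:split}.
\end{lem}
\begin{proof}
Imposing only the relation for $\tau_0=g$ gives $\cD\otimes_{\CC[g]}(\cV'^*\otimes\fN)$. This is a $\cD[g^{-1}]$-module, because $t_0$ is invertible on $\fN$. In it, each remaining relator $\mathcal R(\alpha,\nu)$ satisfies $g\,\mathcal R(\alpha,\nu)=\mathcal R(\alpha,t_0\nu)$, by \eqref{eq:comm}. The span of the relators is thus stable under $g^{\pm1}$, so the $\cD$-submodule that it generates is a $\cD[g^{-1}]$-submodule. This proves the first claim. The first line of \eqref{eq:M} now says that $\iota(A)[\alpha,\nu]=[\alpha,A\nu]$ for all $A\in\cD_n$. Given this, the second line reduces to \eqref{eq:K}.
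\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
By Lemmas \ref{lem:holonomic} and \ref{lem:M}, $\cM$ is a holonomic $\cD[g^{-1}]$-module. It is generated by $\mu=[\alpha_0,\nu_0]$, for any non-zero $\nu_0\in\fN$. Bernstein's theorem (\cite{Ber}; see also \cite[Ch.~3]{HTT}) gives a non-zero polynomial $\beta(s)$ and an operator $A(s)\in\cD[s]$ such that
\begin{equation}\label{eq:bern}
\beta(s)\,g^s\mu=A(s)\,g^{s+1}\mu.
\end{equation}
Let $s\in\CC$ be such that $s+\ZZ$ contains no root of $\beta$. This excludes a countable set, which does not depend on $\cN'$. By \eqref{eq:bern}, the twisted module $g^s\cM$ is generated over $\cD$ by $g^{s+q}\mu$, for every $q\in\ZZ$. Since $g=e_\ell$ is locally nilpotent on $\cN'$, every $\cD$-module homomorphism $g^s\cM\to\cN'_{n,r}$ is zero.

Let $\varphi\colon\cV\otimes E^s\cN\to\cV'\otimes\cN'$ be an $\aslt$ homomorphism. For $\nu\in t_0^s\fN$, the vector $\eta\otimes\nu$ is annihilated by the $e_m$, $m>\ell$, and the $h_m$, $m>n$. Hence
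\begin{equation}
\phi(\alpha,\nu)=(\alpha\otimes1)\,\varphi(\eta\otimes\nu)
\end{equation}
lies in $\cN'_{n,r}$. As $\varphi$ commutes with $e_{\ell-a}$, $h_b$ and $L_m=T_m+\Lambda_m$, these vectors satisfy the relations \eqref{eq:M} for $t_0^s\fN$. By Lemma \ref{lem:M}, the module defined by those relations is $\cK\otimes t_0^s\fN=g^s\cM$. So all the $\phi(\alpha,\nu)$ vanish, and $\varphi$ annihilates $\eta\otimes t_0^s\fN$.

Finally, $\eta\otimes t_0^s\fN$ is stable under $e_\ell^{-1}$. By \eqref{eq:ore}, so is the $\aslt$ submodule that it generates. That submodule is therefore stable under the modes of $e(z)^{-1}$, hence under $\vL$, and hence under $T=L-\Lambda$. It is thus the whole of $\cV\otimes E^s\cN$, and $\varphi=0$.
\end{proof}

\end{document}
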